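\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[A Degree Argument for $p$-Connection Matrices]{A Degree Argument for $p$-Connection Matrices and the Novikov Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima, da Silveira and Vieira proved that the Novikov differential of a circle-valued Morse function is the $p$-connection matrix of its gradient flow, where $p$ is the induced infinite cyclic covering. We give a short direct proof. It rests on one computation: the degree, on a submanifold, of the flow-defined equivalence from an arbitrary index pair of a critical point to a small box. No inverse limits or specially shaped index pairs are needed, and the corresponding theorem for real-valued Morse functions is not assumed.
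\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conley index theory \cite{Conley,Sal85} detects orbits running from one isolated invariant set to another by means of homology. An attractor-repeller pair has a connection map, which vanishes if there are no such orbits, and Franzosa's connection matrices \cite{Fr86,Fr89} organize these maps for a whole Morse decomposition. Morse theory approaches the same orbits by counting them with signs. For a real-valued Morse--Smale function the two approaches give the same integers, by results of McCord \cite{McCord}, Floer \cite{Floer} and Salamon \cite{Sal90}.

For a circle-valued Morse function there may be infinitely many orbits between critical points of consecutive indices. The Novikov differential \cite{Paj} sorts them by their lifts to the infinite cyclic covering and records the counts in a Laurent series. Lima, da Silveira and Vieira \cite{LSV} carried this idea over to Conley theory. Given a regular covering $p$, they assemble the connection maps of the lifted flow into a $p$-connection matrix, and they prove that for the infinite cyclic covering this matrix is the Novikov differential \cite[Theorem 5.2]{LSV}. Our purpose is to give a simpler proof of that theorem.

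The argument in \cite{LSV} truncates the covering to compact cobordisms and expresses the $p$-connection matrix through an inverse limit of Franzosa matrices. It then applies Salamon's theorem on each cobordism, and a description of the Novikov complex as a limit, due to Cornea and Ranicki \cite{CR}. The limits can be avoided by comparing the coefficients of each power of $t$. What remains is the real content of the theorem, namely that a connection map between critical points is a signed count of orbits. We prove this rather than quote it.

The existing proofs of this count need some preparation. McCord \cite{McCord} first develops an additivity theorem for connection maps. Salamon \cite{Sal90} alters the function, builds a particular index triple from level sets and their images under the flow, and determines the shape of its pieces before computing a degree; see also \cite{BH,RV}. Contracting index pairs of that kind onto the unstable manifold is a delicate step, for which Weber \cite{Weber} constructs invariant foliations. S\'anchez-Gabites \cite{SG} derives the count from a general factorization of the connection map in \v{C}ech homology.

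We never determine the shape of an index triple. We take any index pair of the connecting set and cut it along a level set. The Conley index comes with an explicit map between any two index pairs of the same invariant set; without it the index, and hence the theorem, could not be formulated. When the target is a small box around a critical point, this map is already a collapse onto a sphere, and its degree on a submanifold can be read off from its formula. Applying this once to an unstable disc and once to the boundary of that disc gives the count, signs included.

Several of the underlying ideas are due to others. Obtaining an incidence number from the local degrees of a descending sphere is classical \cite[\S 7]{Milnor}, and is also the last step of Salamon's proof. The picture of a cycle emitted by the repeller and received by the attractor is that of \cite{SG}, whose Example 25 is the closest earlier argument. The formula for the map between index pairs is taken from \cite{Sal85}. The simplification lies in letting that formula perform the whole computation.

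Section \ref{sec:background} fixes the definitions and lists the standard facts we use. Section \ref{sec:isolation} shows that the relevant invariant sets of the lifted flow are isolated. Section \ref{sec:degree} contains the degree computation, and Section \ref{sec:novikov} deduces the theorem.

\section{Background}\label{sec:background}

\subsection{Index Pairs and Connection Maps}

We write $w\cdot s$ for a flow on a locally compact metric space, and use singular homology with integer coefficients. A set $S$ is an \emph{isolated invariant set} if it is the largest invariant subset of some compact neighborhood of $S$. An \emph{index pair} for $S$ is a pair of compact sets $L\subseteq N$ such that:
\begin{enumerate}
\item[(i)] $S\subseteq\Int(N\setminus L)$, and $S$ is the largest invariant subset of $\cl(N\setminus L)$;
\item[(ii)] if $w\in L$ and $w\cdot[0,s]\subseteq N$, then $w\cdot[0,s]\subseteq L$;
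\item[(iii)] if $w\in N$, $s>0$ and $w\cdot s\notin N$, then $w\cdot[0,s_0]\subseteq N$ and $w\cdot s_0\in L$ for some $s_0\in[0,s]$.
\end{enumerate}
We denote the base point of $N/L$ by $\ast$; if $L=\emptyset$, it is an extra point.

Every isolated invariant set has an index pair. If $(N,L)$ and $(N',L')$ are index pairs for the same $S$, then for every sufficiently large $T$ the formula
\begin{equation}\label{eq:h}
h_T[w]=\begin{cases}
[w\cdot 3T] & \text{if } w\cdot[0,2T]\subseteq N\setminus L \text{ and } w\cdot[T,3T]\subseteq N'\setminus L',\\
\ast & \text{otherwise}
\end{cases}
\end{equation}
defines a pointed homotopy equivalence $N/L\to N'/L'$. Up to homotopy, these maps are independent of $T$ and compatible with composition \cite[\S 4]{Sal85}. The \emph{homology Conley index} $CH_*(S)$ is the group $H_*(N/L,\ast)$, the groups of different index pairs being identified by the maps \eqref{eq:h}.

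Let $(A,R)$ be an attractor-repeller pair in $S$. An \emph{index triple} consists of sets $L\subseteq N_1\subseteq N$ such that $(N,L)$, $(N,N_1)$ and $(N_1,L)$ are index pairs for $S$, $R$ and $A$, respectively. The \emph{connection map} $\delta:CH_k(R)\to CH_{k-1}(A)$ is the boundary homomorphism
\[
H_k(N/N_1,\ast)\cong H_k(N/L,N_1/L)\longrightarrow H_{k-1}(N_1/L,\ast).
\]
It does not depend on the triple, and it is zero if $S=A\cup R$; see \cite{Fr86,Fr89}. By its definition,
\begin{equation}\label{eq:delta}
\delta[\sigma]=[\partial\sigma]\qquad\text{for every chain $\sigma$ in $N$ with boundary in $N_1$.}
\end{equation}

\subsection{The Novikov Complex}

Let $M$ be a closed Riemannian $n$-manifold and $f:M\to\R/\Z$ a Morse function. Let $p:\overline M\to M$ be the pullback by $f$ of the covering $\R\to\R/\Z$. Then $f$ lifts to a proper Morse function $F:\overline M\to\R$, and the covering group has a generator $t$ with $F(tw)=F(w)-1$. We consider the flows of $-\nabla f$ and $-\nabla F$ and assume, as in \cite{LSV}, that their stable and unstable manifolds meet transversely. Three elementary facts will be used.
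\begin{enumerate}
\item[(G1)] $F$ decreases strictly along nonconstant orbits, and a half-orbit contained in a compact set converges to a critical point.
\item[(G2)] If a nonconstant orbit runs from $x$ to $y$, then $\ind x>\ind y$. Indeed, $W^u(x)\cap W^s(y)$ has dimension $\ind x-\ind y$.
\item[(G3)] For $a$ slightly below $F(x)$, the set $D=W^u(x)\cap\{F\geq a\}$ is a smooth closed disc, which shrinks to $x$ as $a\to F(x)$. Each nonconstant orbit in $W^u(x)$ crosses $\partial D$ exactly once, transversely and outwards.
\end{enumerate}

Orient the unstable manifolds in $M$ and lift the orientations to $\overline M$; an orientation in dimension zero is a sign. The orientation of $T_zW^u(z)$ extends to an orientation of the normal bundle of $W^s(z)$, which the flow preserves. Suppose that an oriented submanifold $P$ of dimension $\ind z$ meets $W^s(z)$ transversely in finitely many points. Each such point $w$ has a sign, which compares the orientation of $T_wP$ with the normal orientation. We denote the sum of these signs by $I(P,z)$.

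Let $\ind x=\ind y+1$. An orbit from $x$ to $y$ counts $+1$ if the flow direction, followed by the normal orientation of $W^s(y)$, gives the orientation of $W^u(x)$, and $-1$ otherwise. The total is $n(x,y)$; we shall see that the sum is finite. The flow is tangent to $W^s(y)$ and points out of the disc $D$ of (G3). Hence $\partial D$ is transverse to $W^s(y)$ and, with the boundary orientation,
\begin{equation}\label{eq:n}
n(x,y)=I(\partial D,y).
\end{equation}

Fix a lift $\bar q$ of each critical point $q$ of $f$. Let $\Z((t))$ be the ring of Laurent series with finitely many negative powers. The \emph{Novikov complex} \cite{Paj} is the free $\Z((t))$-module on the critical points of $f$, graded by the index, with differential
\[
\partial^{Nov}r=\sum_{\ind q=\ind r-1}\Big(\sum_{\ell\in\Z}n(\bar r,t^\ell\bar q)\,t^\ell\Big)\,q .
\]

\subsection{The $p$-Connection Matrix}

We first recall the Conley index of a critical point $z$ of index $j$. By the stable manifold theorem there are coordinates $(\xi,\eta)\in\R^j\times\R^{n-j}$, centered and orthonormal at $z$, in which the local unstable and stable manifolds are $\{\eta=0\}$ and $\{\xi=0\}$. The flow equations then read $\dot\xi=Q_1(\xi,\eta)\xi$ and $\dot\eta=-Q_2(\xi,\eta)\eta$, with $Q_1(0)$ and $Q_2(0)$ positive definite. So $|\xi|$ grows and $|\eta|$ decays exponentially in a small \emph{box} $B=\{|\xi|\le\rho,\ |\eta|\le\rho\}$. Consequently $B$ and $B^-=B\cap\{|\xi|=\rho\}$ form an index pair for $z$, and for $w\in B$,
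\begin{equation}\label{eq:box}
w\cdot[0,\infty)\subseteq B\iff\xi(w)=0\ \Longrightarrow\ w\in W^s(z).
\end{equation}
The coordinate $\xi$ induces a homotopy equivalence from $B/B^-$ to the sphere
\[
\Sigma=\{|\xi|\le\rho\}/\{|\xi|=\rho\}.
\]
Thus $CH_*(z)$ is infinite cyclic and concentrated in degree $j$. We orient the $\xi$-space by $W^u(z)$ and let $u_z$ be the generator corresponding to the fundamental class of $\Sigma$. Choosing a generator is therefore the same as choosing an orientation.

We take the boxes in $\overline M$ to be lifts of small boxes in $M$. Then $p$ identifies $CH_*(t^\ell\bar q)$ with $CH_*(q)$, and $u_{t^\ell\bar q}$ with $u_q$.

Write $q\prec r$ if a finite chain of nonconstant connecting orbits in $M$ leads from $r$ to $q$. By (G2) this implies $\ind q<\ind r$, so $\prec$ is a partial order, the \emph{flow ordering}. Two distinct critical points are \emph{adjacent} if no third lies between them. For distinct critical points $x,y$ of $F$ put
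\[
S(x,y)=\{x,y\}\cup\big(W^u(x)\cap W^s(y)\big).
\]
The construction of \cite[\S\S 4.2, 4.3 and 5]{LSV} takes the following form when the Morse sets are the critical points of $f$.

\begin{definition}\label{def:matrix}
Let $r,q$ be critical points of $f$ and $\ell\in\Z$. If $r,q$ are adjacent and $S(\bar r,t^\ell\bar q)$ is an isolated invariant set, let $\delta_\ell(r,q):CH_*(r)\to CH_{*-1}(q)$ be the connection map of its attractor-repeller pair $(t^\ell\bar q,\bar r)$. Otherwise let $\delta_\ell(r,q)=0$. The \emph{$p$-connection matrix} is the $\Z((t))$-linear endomorphism $N\Delta$ of $NC=\bigoplus_q\Z((t))\otimes CH_*(q)$ given by
\[
N\Delta(u_r)=\sum_q\sum_{\ell\in\Z}t^\ell\,\delta_\ell(r,q)(u_r).
\]
\end{definition}

That these series have only finitely many negative powers is checked in the proof of Theorem \ref{thm:main}.

\section{Isolated Invariant Sets of the Pullback Flow}\label{sec:isolation}

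The next proposition shows that, for consecutive indices, no term of Definition \ref{def:matrix} is lost for lack of isolation. It is well known, and the proof is the first step of the usual argument on broken orbits.

\begin{proposition}\label{prop:isolated}
If $x,y$ are critical points of $F$ with $\ind x=\ind y+1$, then $S(x,y)$ is an isolated invariant set.
\end{proposition}

\begin{proof}
Let $C=W^u(x)\cap W^s(y)$ and $K=\cl C$. The set $K$ is invariant, and it is compact because $F$ is proper and $F(y)\le F\le F(x)$ on $K$.

Let $z\neq x$ be a critical point in $K$, with box $B$, and take points $w_i\in C\cap\Int B$ tending to $z$. The backward orbit of $w_i$ tends to $x\notin B$, so it reaches $\partial B$ for the first time at some point $v_i=w_i\cdot(-s_i)$. Since $z$ is a rest point, $s_i\to\infty$. A limit point $v\in K\cap\partial B$ of the $v_i$ therefore has its forward orbit in $B$, and $v\in W^s(z)$ by \eqref{eq:box}. By (G1) and (G2), the backward orbit of $v$ converges to a critical point in $K$ of index greater than $\ind z$.

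Thus no critical point of $K$ other than $x$ has maximal index in $K$. Reversing time, none other than $y$ has minimal index. As no integer lies strictly between $\ind y$ and $\ind x$, there is no third critical point in $K$. Choose a compact neighborhood $U$ of $K\cup\{x,y\}$ containing no third critical point. By (G1) and (G2), every nonconstant orbit contained in $U$ runs from $x$ to $y$. So $S(x,y)$ is the largest invariant subset of $U$.
\end{proof}

\section{Connection Maps as Degrees}\label{sec:degree}

We begin by computing the class of a submanifold in an arbitrary index pair of a critical point.

\begin{lemma}\label{lem:degree}
Let $(N,L)$ be an index pair for a critical point $z$ of index $j$. Let $P\subseteq N$ be a compact oriented $j$-dimensional submanifold of $\overline M$ with $\partial P\subseteq L$. Suppose that $P$ meets $W^s(z)$ transversely in a finite set $Z$, and that $Z\cdot[0,\infty)\subseteq\Int(N\setminus L)$. Then
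\[
[P]=I(P,z)\,u_z\quad\text{in } H_j(N/L,\ast)=CH_j(z).
\]
\end{lemma}

\begin{proof}
Let $B$ be the box at $z$. Take $T$ so large that $h_T:N/L\to B/B^-$ is defined and $Z\cdot[T,\infty)\subseteq\Int B$. The composite
\[
g:P\longrightarrow N/L\xrightarrow{\ h_T\ }B/B^-\xrightarrow{\ \xi\ }\Sigma
\]
sends $\partial P$ to $\ast$, and $[P]=\deg(g)\,u_z$ by the definition of $u_z$. We compute the degree at the point $0\in\Sigma$.

If $g(w)=0$, then $w\cdot3T\in B$ and $\xi(w\cdot3T)=0$ by \eqref{eq:h}, so $w\in Z$ by \eqref{eq:box}. Conversely, let $w\in Z$. The conditions $v\cdot[0,2T]\subseteq\Int(N\setminus L)$ and $v\cdot[T,3T]\subseteq\Int B$ are open and hold for $v=w$. Hence
\[
g(v)=\xi(v\cdot3T)\qquad\text{for all $v\in P$ near $w$,}
\]
and $g(w)=0$ by \eqref{eq:box}. The flow preserves $W^s(z)$ and its normal orientation, and along $\{\xi=0\}$ this orientation is the one given by $d\xi$. So $dg_w$ is an isomorphism, and its sign is the sign of $w$ in $I(P,z)$.

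The degree of $g$ is the sum of its local degrees over the finite set $g^{-1}(0)=Z$. This is excision, as in \cite[Proposition 2.30]{Hatcher}; for $j=0$ it is simply a count of signed points. Therefore $\deg(g)=I(P,z)$.
\end{proof}

Two applications of the lemma give the formula of McCord, Floer and Salamon.

\begin{proposition}\label{prop:count}
Let $x,y$ be critical points of $F$ with $\ind x=\ind y+1$. Then there are finitely many orbits from $x$ to $y$, and the connection map of the pair $(y,x)$ in $S=S(x,y)$ satisfies $\delta(u_x)=n(x,y)\,u_y$.
\end{proposition}

\begin{proof}
If there is no orbit from $x$ to $y$, both sides vanish. Otherwise $F(y)<F(x)$. By Proposition \ref{prop:isolated}, $S$ has an index pair $(N,L)$. Choose $F(y)<a<b<F(x)$, with $a$ so close to $F(x)$ that $D=W^u(x)\cap\{F\ge a\}$ is a disc as in (G3) and lies in $N$. Put
\[
N_1=L\cup\big(N\cap\{F\le b\}\big).
\]

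We check that $L\subseteq N_1\subseteq N$ is an index triple. A forward orbit starting in $N_1$ stays in $N_1$ as long as it stays in $N$. Conditions (ii) and (iii) for $(N,N_1)$ and $(N_1,L)$ thus follow from those for $(N,L)$. The sets
\[
N\setminus N_1=(N\setminus L)\cap\{F>b\},\qquad N_1\setminus L=(N\setminus L)\cap\{F\le b\}
\]
are neighborhoods of $x$ and $y$, respectively. A full orbit in the closure of either set lies in $S$ and does not cross the level $b$, so it is $x$ in the first case and $y$ in the second. This gives (i).

Now $D\subseteq N$ and $\partial D\subseteq N_1$. The disc $D$ meets $W^s(x)$ only at $x$, transversely and with sign $+1$. Lemma \ref{lem:degree}, applied to $(N,N_1)$, gives $[D]=u_x$.

The set $Z=\partial D\cap W^s(y)=\partial D\cap S$ is compact, and it is discrete by transversality. So it is finite, and by (G3) so is the set of orbits from $x$ to $y$. Moreover,
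\[
Z\cdot[0,\infty)\subseteq S\cap\{F<b\}\subseteq\Int(N_1\setminus L).
\]
Lemma \ref{lem:degree}, applied to $(N_1,L)$, gives $[\partial D]=I(\partial D,y)\,u_y$. By \eqref{eq:delta} and \eqref{eq:n},
\[
\delta(u_x)=\delta[D]=[\partial D]=n(x,y)\,u_y.\qedhere
\]
\end{proof}

\section{Identification with the Novikov Differential}\label{sec:novikov}

It remains to compare the two matrices entry by entry.

\begin{theorem}[Lima--da Silveira--Vieira]\label{thm:main}
Let $f$ be a circle-valued Morse function on a closed Riemannian manifold whose negative gradient flow satisfies the transversality condition, and let $p$ be the induced infinite cyclic covering. Then the $p$-connection matrix of the critical points of $f$, with the flow ordering, is the Novikov differential. That is, $u_q\mapsto q$ identifies $(NC,N\Delta)$ with the Novikov complex of $f$.
\end{theorem}

\begin{proof}
Let $r,q$ be critical points of $f$ and $k=\ind r$. If $\ind q\neq k-1$, then $CH_{k-1}(q)=0$, and the $(r,q)$ entry of both matrices is zero.

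If $\ind q=k-1$, then $r$ and $q$ are adjacent, because $\prec$ strictly increases the index. Every $S(\bar r,t^\ell\bar q)$ is isolated by Proposition \ref{prop:isolated}, and Proposition \ref{prop:count} gives
\[
\sum_{\ell\in\Z}t^\ell\,\delta_\ell(r,q)(u_r)=\Big(\sum_{\ell\in\Z}n(\bar r,t^\ell\bar q)\,t^\ell\Big)\,u_q .
\]
An orbit from $\bar r$ to $t^\ell\bar q$ can exist only if $\ell>F(\bar q)-F(\bar r)$, so the series in parentheses lies in $\Z((t))$. It is the $(r,q)$ entry of $\partial^{Nov}$.
\end{proof}

\begin{remark}
In \cite{LSV} the critical points are taken to form a $p$-Morse decomposition of $M$, which means that every orbit converges to critical points in both time directions. We did not use this. In general they form a $p$-Morse decomposition of the invariant set consisting of the critical points and the orbits joining them, and the theorem computes the $p$-connection matrix of that set.
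\end{remark}

\begin{remark}
The equality of the two matrices also holds for a compact $M$ with boundary transverse to $\nabla f$. Attach an outer collar, extend the vector field and cut it off there to obtain a flow. An orbit leaving $M$ never returns, so the set $K$ of Proposition \ref{prop:isolated} is a compact invariant subset of $\overline M$. By transversality it misses the boundary. All the neighborhoods in the proof can then be chosen in the interior.
\end{remark}

\begin{example}
Let $M=\R/\Z$, and let $f$ have degree one, with one local maximum $r$ and one local minimum $q$. Then $\overline M=\R$ and $t$ is the translation by $-1$. Use the positive orientations, and let $\bar q$ be the first minimum to the right of $\bar r$. The disc $D$ is an interval around $\bar r$. Its right endpoint has sign $+1$ and flows to $\bar q$, while its left endpoint has sign $-1$ and flows to $t\bar q$. Hence $N\Delta(u_r)=(1-t)\,u_q$. In $M$ the two endpoints cancel, and the classical connection map is zero.
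\end{example}

\end{document}
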